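\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{\bf\large Causal Inference under Arbitrary Contagion:\\ Regression Adjustment, Optimality and a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regression adjustment under interference is usually studied on a static graph, with a model for how treated neighbors affect an outcome. We remove that model. Units meet in independent random graphs over many rounds, and each outcome is an arbitrary function of everything that can reach the unit along time-respecting paths. Let $D$ be the growth factor of this set of influences. We prove three results. (1) If $D\log^4 n=o(n)$, the usual regression-adjusted estimator is $\sqrt n$-consistent and asymptotically normal for the sample direct effect. Contagion at most doubles its variance, so multiplying the robust standard error by $\sqrt2$ gives valid intervals without any network data. (2) The factor two is the exact asymptotic minimax constant over all estimators, including those that observe every contact. (3) If $D/n\to\infty$, no estimator and no design attains the $\sqrt n$ rate. For the expected direct effect, the optimal rate below the threshold is $\sqrt{D/n}$, up to a logarithmic factor.
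\end{abstract}

\noindent{\it Keywords:} Direct Effect; Contagion; Dynamic Networks; Regression Adjustment; Central Limit Theorem; Minimax Risk

\section{Introduction}

A randomized trial assigns treatments $W_1,\dots,W_n$ independently, with $P(W_i=1)=\pi\in(0,1)$, and records an outcome $Y_i$ and covariates for each unit. Between assignment and measurement, the units meet one another. An infection or a piece of news passes from one unit to a second, and later to a third. The number of treatments that can affect $Y_i$ therefore grows exponentially with the length of the trial.

Write $Y_i(w,W_{-i})$ for the outcome of unit $i$ when its own treatment is set to $w$ and everything else is unchanged. We study two direct effects:
\begin{equation}\label{eq:ate}
\bar\tau=\frac1n\sum_{i=1}^n\{Y_i(1,W_{-i})-Y_i(0,W_{-i})\},\qquad \tau_n=E\bar\tau .
\end{equation}
The \emph{sample effect} $\bar\tau$ is the average effect in the trial that was actually run. It is the assignment-conditional effect of S\"avje, Aronow and Hudgens \cite{SAH}. The \emph{expected effect} $\tau_n$ averages it over assignments and contacts. Without interference the two coincide. Under contagion they turn out to have different rates of estimation.

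\subsection{Literature review}

Lin \cite{Lin} showed that, without interference, regression with treatment interactions cannot hurt asymptotic precision. Fan, Leng and Wu \cite{FLW} carried this to the graphon model of Li and Wager \cite{LW}, for the expected effect. In that model the graph is static, interference travels along one edge, and outcomes are smooth in the fraction of treated neighbors. They list other forms of dependence, other random networks and dynamic networks as open directions. These directions lead to one question:
\begin{center}
\textit{If nothing is known about how effects spread through contacts,\\ for how long does regression adjustment work, and is it still optimal?}
\end{center}

Existing answers restrict either the reach of interference or its form. The general bound of \cite{SAH} is governed by the number of units whose outcomes share an influencing treatment. In our setting this number is roughly $D^2$, so the bound gives the $\sqrt n$ rate only for bounded $D$ and is uninformative beyond $D=\sqrt n$. The central limit theorems of \cite{Chin,Leung} need a sparse dependency graph or influence that decays with distance. Park and Wager \cite{PW} allow dense deterministic graphs under smooth anonymous interference. Yu, Zhao and Liu \cite{YZL} treat flexible adjustment under one-step interference with weak individual influences. Shirani and Bayati \cite{SB} model propagation by a message-passing recursion, and Jia et al.\ \cite{JFKY} bound the error for global effects on evolving graphs. Kandiros, Harshaw and S\"avje \cite{KHS} give minimax bounds for fixed exposure contrasts on a given graph.

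The closest precedent for our factor two is due to Lu, Li and Liu \cite{LLL}. They show that twice the usual variance estimator is conservative when interference is additive and travels along one edge.

Our threshold is the point at which a typical unit becomes reachable from another in a random temporal graph \cite{CRRZ}. Mutual reachability also changes sharply there \cite{Becker,ADL}. Backward exploration of interactions is classical in kinetic theory \cite{GM}. Our Lemma~\ref{lem:remote} adapts the revealment idea of Schramm and Steif \cite{SS} to coordinates ordered in time.

\subsection{Our contributions}

\begin{enumerate}
\item \textbf{Inference without an exposure model.} Theorems~\ref{th:clt}--\ref{th:ci} give a central limit theorem, optimality among linear adjustments and a confidence interval for $\bar\tau$. They assume no anonymity, smoothness, additivity, monotonicity or decay. Each outcome may depend on almost $n/\log^4n$ treatments, and changing any one of them may reverse it.
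\item \textbf{The exact price of contagion.} Theorem~\ref{th:minimax} shows that the minimax variance is exactly twice the no-interference variance at the same residual scale. Regression adjustment attains it.
\item \textbf{A sharp threshold.} Theorem~\ref{th:threshold} shows that the range of $D$ is optimal up to the logarithmic factor. Theorem~\ref{th:expected} determines, up to a logarithm, the slower rate for $\tau_n$.
\item \textbf{Method.} Once $D\gg\sqrt n$, almost every pair of outcomes shares an influencing treatment. We show that the estimation error is nevertheless close to a martingale in which each contact enters only through its two participants (Lemma~\ref{lem:reduce}). This is the source of the factor two.
\end{enumerate}

\noindent\textbf{Notations.} We write $\|\cdot\|_q$ for the $L^q$ norm and $\|\cdot\|=\|\cdot\|_2$. The symbol $|\cdot|$ denotes the Euclidean norm or the size of a set. Constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, do not depend on $n$. All other quantities may depend on $n$, except $\pi$ and the covariate dimension. We put $\chi_i=(W_i-\pi)/\sqrt{\pi(1-\pi)}$.

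\medskip\noindent\textbf{Organization.} Section~\ref{sec:reg} gives the model and the central limit theorem, and Section~\ref{sec:var} treats variance estimation. Sections~\ref{sec:minimax} and \ref{sec:threshold} contain the lower bounds. Section~\ref{sec:conc} concludes, and the supplementary material contains the proofs.

\section{Regression-based Estimators}\label{sec:reg}

\begin{definition}[Contacts and Histories]
In round $r=1,\dots,R$, units $i\ne j$ meet if $\xi_{rij}=\xi_{rji}=1$. The variables $\xi_{rij}\sim\mathrm{Bernoulli}(p_{rij})$, $i<j$, are independent of each other and of the treatments. For a set $I$ of units, define
\[
L_I(R)=I,\qquad L_I(r-1)=L_I(r)\cup\{b:\xi_{rab}=1\text{ for some }a\in L_I(r)\}.
\]
The history $H_I$ records every $\xi_{rab}$ with $a\in L_I(r)$ and every $W_j$ with $j\in L_I(0)$. A function of $H_I$ is called $I$-local. We write $i$ for $\{i\}$, and call $A_i=L_i(0)$ the set of ancestors of $i$.
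\end{definition}

\begin{assumption}[Arbitrary Contagion]\label{as:local}
Each $Y_i$ is $i$-local: $Y_i=f_i(H_i)$ for some deterministic function $f_i$.
\end{assumption}

This says only that influence travels through contacts and forward in time. It covers every process in which a unit updates an arbitrary state from its own state and the states of those it meets. Examples include epidemics with or without recovery, threshold adoption, learning and bilateral trade. Units may ignore a contact depending on their states, so behavior may respond to treatment. Additional independent randomness is handled by conditioning on it.

\begin{assumption}[Contact Rates]\label{as:rates}
There are a constant $C_0\ge1$ and numbers $d_r\ge0$, $N\in[1,n]$ and $\psi_i\in[1/C_0,1]$ such that $R\le n^{C_0}$ and
\begin{equation}\label{eq:rates}
p_{rij}\le C_0d_r/N,\qquad \sum_jp_{rij}\psi_j\le d_r\psi_i .
\end{equation}
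With $D_s=\prod_{r\le s}(1+d_r)$, $D_0=1$, $D=D_R$ and $\rho=D/N$, we have $\rho\log^4n\to0$.
\end{assumption}

Here $d_r$ bounds the growth of the ancestor sets in round $r$, and $E|A_i|\lesssim D$. For a sequence of graphon networks with bounded graphon, we condition on the latent positions and take $N=n$. The static model of \cite{LW,FLW} is the case $R=1$, where the condition is that the edge density is $o(\log^{-4}n)$. Taking $N<n$ allows contacts to be drawn from a fixed acquaintance network of any shape, with degrees of order $N$.

\begin{assumption}[Moment Conditions]\label{as:mom}
The covariate vector $x_i$ has first entry $1$, is $i$-local and does not depend on $W_i$. The smallest eigenvalue of $n^{-1}\sum_iEx_ix_i^\top$ is at least $1/C_0$, and $n^{-1}\sum_iE|x_i|^4\le C_0$. For a constant $M$, $n^{-1}\sum_iEY_i^4\le M$.
\end{assumption}

Baseline covariates qualify. So do network features such as the fraction of treated contacts, if they are observed.

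Let $\hat\beta_w$ be the least-squares coefficient of $Y_i$ on $x_i$ among units with $W_i=w$. The estimator of \cite{Lin,FLW} is
\[
\hat\tau=\frac1n\sum_ix_i^\top(\hat\beta_1-\hat\beta_0).
\]
We set $\hat\tau=0$ if a Gram matrix is singular. For $x_i=1$ it is the difference in means. To describe its variance, put
\[
B_i=(1-\pi)Y_i(1,W_{-i})+\pi Y_i(0,W_{-i}),
\]
let $\beta$ minimize $\sum_iE(B_i-x_i^\top\beta)^2$, and define
\[
\epsilon_i=B_i-x_i^\top\beta,\qquad \sigma_n^2=\frac1n\sum_iE\epsilon_i^2,\qquad V_n=\frac{E(\sum_i\chi_i\epsilon_i)^2}{n\pi(1-\pi)}.
\]

\begin{theorem}[Asymptotic normality of $\hat\tau$]\label{th:clt}
Under Assumptions~\ref{as:local}--\ref{as:mom},
\begin{equation}\label{eq:two}
V_n\le\frac{1}{\pi(1-\pi)}\Big\{2\sigma_n^2-\frac1n\sum_i(E\epsilon_i)^2\Big\}+o(1).
\end{equation}
Along every subsequence on which $V_n\to V$, we have $\sqrt n(\hat\tau-\bar\tau)\overset{d}{\to}N(0,V)$.
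\end{theorem}

Probabilities here are over both treatments and contacts. With no interference and fixed covariates, $\epsilon_i$ is deterministic and $V_n=\sigma_n^2/\{\pi(1-\pi)\}$. Contagion thus at most doubles this formula, however many rounds there are within Assumption~\ref{as:rates}.

The classical optimality of $\hat\tau$ also survives. For fixed numbers $g_i$, let
\[
\hat\tau(g)=\frac1n\sum_i\frac{W_i-\pi}{\pi(1-\pi)}(Y_i-g_i).
\]

\begin{theorem}[Optimal adjustment]\label{th:adjust}
There is a number $V^\circ$, not depending on $g$, such that
\[
nE\{\hat\tau(g)-\bar\tau\}^2=V^\circ+\frac{1}{n\pi(1-\pi)}\sum_i(EB_i-g_i)^2 .
\]
If the $x_i$ are deterministic, then $V_n$ is the minimum of this expression over $g_i=x_i^\top\alpha$. In particular, $V_n$ is at most the corresponding variance for the difference in means.
\end{theorem}

\begin{remark}[Continuous time]
Suppose pairs meet at the jumps of independent Poisson processes on $[0,t]$, with rates $\lambda_{ij}$ that agree up to a constant factor. Let $\lambda$ be the top eigenvalue of $(\lambda_{ij})$, and suppose $\lambda t\le\log n-5\log\log n$. Cut $[0,t]$ into $n^3$ rounds, and treat the exact meeting times within rounds as independent marks. With probability tending to one, no round contains two meetings, and the discrete and continuous outcomes then agree under every assignment. Since $D\le\exp(\lambda t)$, the asymptotic results apply to bounded outcomes, conditionally on the marks.
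\end{remark}

\section{Variance Estimation}\label{sec:var}

The robust variance estimator that one would use without interference is
\[
\hat V=\frac1n\sum_i\Big\{\frac{W_i}{\pi^2}(Y_i-x_i^\top\hat\beta_1)^2+\frac{1-W_i}{(1-\pi)^2}(Y_i-x_i^\top\hat\beta_0)^2\Big\}.
\]

\begin{theorem}\label{th:ci}
Under Assumptions~\ref{as:local}--\ref{as:mom}, $\hat V\ge\sigma_n^2/\{\pi(1-\pi)\}-o_p(1)$. If $\liminf\sigma_n>0$, then
\[
\liminf_{n\to\infty}P\Big(|\hat\tau-\bar\tau|\le z_{\alpha/2}\sqrt{2\hat V/n}\Big)\ge1-\alpha,
\]
where $z_{\alpha/2}$ is the upper $\alpha/2$ quantile of the standard normal law.
\end{theorem}

With baseline covariates, this interval uses neither the contacts nor their rates.

\section{Minimax Optimality}\label{sec:minimax}

An analyst who observes every contact might hope to remove the factor two. The next theorem rules this out.

Let $\bar p_{ij}$ be the probability that $i$ and $j$ meet at least once. Put $k_i=\sum_j\bar p_{ij}$ and $\bar k=n^{-1}\sum_ik_i$. Fix the contact probabilities and covariates, and let $\mathcal M_n(\sigma,M)$ be the set of all outcome rules $(f_1,\dots,f_n)$ with $\sigma_n\le\sigma$ and $n^{-1}\sum_iEY_i^4\le M$.

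\begin{theorem}[Exact minimax risk]\label{th:minimax}
Let Assumption~\ref{as:rates} and the covariate conditions of Assumption~\ref{as:mom} hold. Suppose $\bar k\ge1/C_0$ and $\max_ik_i\le C_0\bar k$. Fix $\sigma>0$ and $M\ge C\sigma^4$, where $C$ depends only on $\pi$ and $C_0$. For every bounded, continuous, even loss $l$ that is nondecreasing on $[0,\infty)$,
\[
\lim_{n\to\infty}\ \inf_{\tilde\tau}\sup_{\mathcal M_n(\sigma,M)}E\,l\big(\sqrt n(\tilde\tau-\bar\tau)\big)=E\,l(Z),\qquad Z\sim N\Big(0,\frac{2\sigma^2}{\pi(1-\pi)}\Big).
\]
The infimum is over all functions of the treatments, outcomes and contacts. The limit is attained by $\hat\tau$.
\end{theorem}

The multiplier $\sqrt2$ in Theorem~\ref{th:ci} cannot be lowered either. Let $\zeta_{ij}$ indicate that $i$ and $j$ ever meet, and take $x_i=1$ and $Y_i=\bar k^{-1/2}\sum_j\zeta_{ij}\chi_j$. Then $V_n=2/\{\pi(1-\pi)\}$, whereas $\hat V\to1/\{\pi(1-\pi)\}$ in probability.

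\section{The Threshold}\label{sec:threshold}

We say that mixing is \emph{uniform} if $p_{rij}=p_{ij}>0$ does not depend on $r$ and $\max p_{ij}/\min p_{ij}$ is bounded, over $i\ne j$. This covers repeated draws from a graphon bounded away from zero and infinity. Let $d$ and $\psi$ be the top eigenvalue and eigenvector of $(p_{ij})$, with $\max_i\psi_i=1$. Then $p_{ij}\asymp d/n$ and $\psi_i\asymp1$. Hence \eqref{eq:rates} holds with $N=n$ and $d_r=d$, and $D=(1+d)^R$. Theorem~\ref{th:clt} applies when $D\log^4n=o(n)$.

\begin{theorem}[Failure beyond the threshold]\label{th:threshold}
Suppose mixing is uniform and $D/n\to\infty$. There is $c>0$ such that, for every $t>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde\tau}\sup_{|f_i|\le1}P\big(\sqrt n|\tilde\tau-\bar\tau|>t\big)\ge c .
\]
This holds for every assignment mechanism, including one chosen with knowledge of the contacts.
\end{theorem}

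For fixed $d$, the transition therefore occurs at $\log n/\log(1+d)$ rounds, within a window of $O(\log\log n)$ rounds. The expected effect loses the $\sqrt n$ rate much earlier.

\begin{theorem}[The expected effect]\label{th:expected}
Suppose mixing is uniform and $D\to\infty$. Under Bernoulli assignment,
\[
\inf_{\tilde\tau}\sup_{|f_i|\le1}E(\tilde\tau-\tau_n)^2\gtrsim\min(D/n,1).
\]
Under Assumptions~\ref{as:local}--\ref{as:mom} with $N=n$, we have $\hat\tau-\tau_n=O_p(\sqrt{D/n}\,\log n)$.
\end{theorem}

So the $\sqrt n$ theory of \cite{LW,FLW} for the expected effect cannot hold under arbitrary contagion. It is the sample effect that retains such a theory.

\section{Conclusion}\label{sec:conc}

Under random mixing, the sample direct effect can be estimated at the parametric rate without modeling transmission, almost until each unit can be influenced by a constant fraction of the population. Ordinary regression adjustment is minimax in this range, and the cost of the unknown mechanism is a factor of two in variance.

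Two limitations remain. First, we do not settle the range between $D\asymp n/\log^4n$ and $D\asymp n$. Second, the proofs use the independence of contacts across rounds. If one graph is used in two rounds, all neighbors of a unit can learn each other's treatments, which is the kind of coordination exploited in Theorem~\ref{th:threshold}. Finding the optimal rate for partially persistent ties is a natural next problem.

\newpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section*{Proofs}

Throughout, $n$ is large. We use the following conventions.

A \emph{coordinate} $e$ is one of the independent variables $W_i$ or $\xi_{rab}$. Its round $r(e)$ is $0$ for a treatment and $r$ for a contact. We also write $e$ for its set of one or two units. Thus $H_I$ records $e$ exactly when $e$ meets $L_I(r(e))$. For a contact $e$, put $q_e=p_e(1-p_e)$ and $\nabla_e\phi=\phi|_{\xi_e=1}-\phi|_{\xi_e=0}$. \emph{Row} $(a,r)$ consists of the coordinates of round $r\ge1$ that contain $a$.

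Let $\G_r$ be generated by rounds $0,\dots,r$, and let $H_{I,s}$ be the history of $I$ in the process stopped after round $s$. Coordinates are always ordered with nondecreasing rounds. Given such an order, $\F_e$ is generated by the coordinates up to and including $e$, and $\Delta_e\phi$ is the increment at $e$ of the martingale $E[\phi\mid\F_e]$.

Finally, put $\kappa=\rho\log^2n$ and $\delta_r=\min(1,d_r)$. Under Assumption~\ref{as:rates}, $1/n\le\rho$, $\kappa\log^2n\to0$ and $\sum_r\delta_r\le\log_2D\lesssim\log n$.

\begin{proposition}\label{prop}
Let Assumption~\ref{as:rates} hold. Let $\epsilon_i$ be any $i$-local variables that do not depend on $W_i$, with $n^{-1}\sum_iE\epsilon_i^4=O(1)$. Put $T=\sum_i\chi_i\epsilon_i$. Then
\[
ET^2\le\sum_i\{(E\epsilon_i)^2+2\Var\epsilon_i\}+o(n).
\]
Along every subsequence on which $ET^2/n\to v$, we have $T/\sqrt n\overset d\to N(0,v)$.
\end{proposition}

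\begin{proof}
Lemma~\ref{lem:reduce} gives the variance bound, and a martingale $T^*$ with $\|T-T^*\|^2=o(n)$.

Suppose first that the $\epsilon_i$ are uniformly bounded. The increments of $T^*$ are then bounded. By Lemma~\ref{lem:qv}, its predictable variation is $\|T^*\|^2+o_p(n)$. A martingale array whose increments are uniformly $o(1)$, and whose predictable variation converges in probability to a constant $v$, converges to $N(0,v)$ \cite[Corollary 3.1]{HH}. Hence, for every real $t$,
\[
E\exp(\mathrm itT/\sqrt n)-\exp\{-t^2ET^2/(2n)\}\to0 .
\]
In general, replace $\epsilon_i$ by $\epsilon_i1\{|\epsilon_i|\le m\}$. By the variance bound applied to the difference, this changes $T/\sqrt n$ by at most $C/m+o(1)$ in $L^2$. Letting $m\to\infty$ extends the last display to the general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
\step{Step 1 (the coefficients).} By Lemma~\ref{lem:lln}, the averages of $1\{W_i=w\}x_ix_i^\top$, $1\{W_i=w\}x_iY_i$ and $1\{W_i=w\}Y_i^2$ differ from their means by $o_p(1)$. The pair $(x_i,Y_i(w,W_{-i}))$ is independent of $W_i$. Therefore $\hat\beta_w-\beta_w=o_p(1)$, where
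\[
\beta_w=\Big(\sum_iEx_ix_i^\top\Big)^{-1}\sum_iE\{x_iY_i(w,W_{-i})\}=O(1).
\]
Note that $\beta=(1-\pi)\beta_1+\pi\beta_0$. Put $\hat\beta=(1-\pi)\hat\beta_1+\pi\hat\beta_0$.

\step{Step 2 (the expansion).} The residuals sum to zero in each arm. Adding them to $\hat\tau$ with weights $W_i/\pi$ and $-(1-W_i)/(1-\pi)$ gives
\[
\hat\tau=\frac1n\sum_i\frac{W_i-\pi}{\pi(1-\pi)}(Y_i-x_i^\top\hat\beta).
\]
Checking the two values of $W_i$ shows that
\begin{equation}\label{eq:identity}
\frac{W_i-\pi}{\pi(1-\pi)}Y_i-\{Y_i(1,W_{-i})-Y_i(0,W_{-i})\}=\frac{W_i-\pi}{\pi(1-\pi)}B_i .
\end{equation}
Consequently,
\[
\sqrt{n\pi(1-\pi)}\,(\hat\tau-\bar\tau)=\frac1{\sqrt n}\sum_i\chi_i\epsilon_i-(\hat\beta-\beta)^\top\frac1{\sqrt n}\sum_i\chi_ix_i .
\]
Proposition~\ref{prop}, applied to each entry of $x_i$, shows that the last term is $o_p(1)$. Applied to $\epsilon_i$, it gives the theorem.
\end{proof}

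\begin{proof}[Proof of Theorem~\ref{th:adjust}]
By \eqref{eq:identity},
\[
n\sqrt{\pi(1-\pi)}\,\{\hat\tau(g)-\bar\tau\}=\sum_i\chi_i(B_i-EB_i)+\sum_i\chi_i(EB_i-g_i).
\]
Since $B_i$ does not depend on $W_i$, we have $E\{\chi_j\chi_i(B_i-EB_i)\}=0$ for all $i,j$. The two sums are thus orthogonal, which proves the identity. For deterministic $x_i$, the vector $\beta$ minimizes $\sum_i(EB_i-x_i^\top\alpha)^2$. The difference in means corresponds to the best constant $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ci}]
Let $u_i(w)=Y_i(w,W_{-i})-x_i^\top\beta_w$. By Step 1 of the proof of Theorem~\ref{th:clt},
\[
\hat V=\frac1n\sum_iE\Big\{\frac{u_i(1)^2}{\pi}+\frac{u_i(0)^2}{1-\pi}\Big\}+o_p(1).
\]
Since $\epsilon_i=(1-\pi)u_i(1)+\pi u_i(0)$, the expression in braces equals $\epsilon_i^2/\{\pi(1-\pi)\}+\{u_i(1)-u_i(0)\}^2$. This gives the first claim. The coverage follows from Theorem~\ref{th:clt}, on passing to subsequences along which $V_n$ and $\sigma_n$ converge.
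\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}]
Theorem~\ref{th:clt} holds for every sequence of rules in $\mathcal M_n(\sigma,M)$, which gives the upper bound. For the lower bound we construct a prior.

\step{Step 1 (the prior).} Let $m=\sum_{i<j}\bar p_{ij}=n\bar k/2$. Fix $\sigma'<\sigma$ and $a>0$. Draw independent $\theta\sim N(0,a^2)$ and $Z_{ij}=Z_{ji}\sim N(0,1)$, and define the local outcomes
\[
Y_i=\frac{\sigma'}{\sqrt{\bar k}}\sum_j\zeta_{ij}\chi_j\Big(Z_{ij}+\frac{\theta\chi_i\chi_j}{\sqrt m}\Big).
\]
For fixed parameters, the part containing $\theta$ has $L^4$ norm $O(|\theta|/\sqrt n)$. The remaining part $Y_i'$ does not depend on $W_i$. Using $\max_ik_i\le C_0\bar k$ and $\bar k\ge1/C_0$, we get
\[
\frac1n\sum_iEY_i'^2=\frac{\sigma'^2}{m}\sum_{i<j}\bar p_{ij}Z_{ij}^2,\qquad
\frac1n\sum_iEY_i'^4\lesssim\frac{\sigma^4}{m}\sum_{i<j}\bar p_{ij}Z_{ij}^4 .
\]
Under the prior, the two weighted averages of $Z_{ij}^2$ and $Z_{ij}^4$ have variance $O(1/m)$, and so converge to $1$ and $3$. Also $\sigma_n^2\le n^{-1}\sum_iEB_i^2$. The prior probability of $\mathcal M_n(\sigma,M)$ therefore tends to one. As $l$ is bounded, the minimax risk is at least the Bayes risk minus $o(1)$.

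\step{Step 2 (the posterior).} Reveal $W$, $\xi$ and the values $Z_{ij}+\theta\chi_i\chi_j/\sqrt m$ for all pairs that meet. These determine the data. The posterior of $\theta$ is normal with variance $(a^{-2}+\mathcal I)^{-1}$, and
\[
\sqrt n\,\bar\tau=\theta\sigma'\sqrt{\frac{2}{\pi(1-\pi)}}\,\mathcal J,\qquad\text{where}\quad
\mathcal I=\frac1m\sum_{i<j}\zeta_{ij}\chi_i^2\chi_j^2,\quad \mathcal J=\frac1{2m}\sum_{i\ne j}\zeta_{ij}\chi_j^2 .
\]
Both $\mathcal I$ and $\mathcal J$ have mean one and variance $O\{m^{-2}(m+\sum_ik_i^2)\}=O(1/n)$. So the posterior of $\sqrt n\bar\tau$ is normal, with variance converging in probability to $2\sigma'^2a^2/\{(1+a^2)\pi(1-\pi)\}$. For a centered normal $X$, the quantity $E\,l(X-t)$ is smallest at $t=0$ \cite{And}. Letting $n\to\infty$, and then $a\to\infty$ and $\sigma'\to\sigma$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
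Fix $k$, and choose $\lfloor n/k\rfloor$ disjoint groups $S$ of $k$ units. Give the groups independent uniform signs $\omega_S$, and put $s_j=2W_j-1$. Ungrouped units have outcome zero. For $i\in S$, consider the two local rules
\[
Y_i^{(0)}=\omega_Ss_i\,1\{S\subset A_i\},\qquad Y_i^{(1)}=\omega_S\prod_{j\in S\setminus\{i\}}s_j\;1\{S\subset A_i\}.
\]
Given $(W,\xi)$, multiplying each $\omega_S$ by $\prod_{j\in S}s_j$ preserves the law of the signs and turns one outcome vector into the other. The data therefore have the same law under both priors, for any design.

Under the second rule, $\bar\tau=0$. Under the first, $\bar\tau=2U/n$, where $U=\sum_S\omega_Sn_S$ and $n_S=|\{i\in S:S\subset A_i\}|$. Lemma~\ref{lem:lower} gives $En_S\ge\gamma k/2$ for large $n$, so $EU^2\ge cnk$ with $c$ independent of $k$. Also $EU^4\le3(nk)^2$. By the Paley--Zygmund inequality, $P(|U|\ge c'\sqrt{nk})\ge c'$, with $c'$ independent of $k$.

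Couple the two experiments so that their data agree. On the last event, any estimate is at distance at least $c'\sqrt{k/n}$ from one of the two targets. Choosing $k>(t/c')^2$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expected}]
Lemma~\ref{lem:lln} gives $\Var\bar\tau\lesssim\kappa$. Together with Theorem~\ref{th:clt}, this proves the upper bound.

For the lower bound, let $J$ be a uniformly random set of $\lceil n/\min(D,n)\rceil=o(n)$ units. By Lemma~\ref{lem:lower}, each unit $i$ has $i\notin J$ and $A_i\cap J\ne\emptyset$ with probability at least $c$. Fix a set $J$ for which the average of these probabilities over $i$ is at least $c$. On this event, let $j(i)=\min(A_i\cap J)$ and $Y_i=W_i\,\omega_{j(i)}(W_{j(i)})$. Otherwise let $Y_i=0$. Here the $\omega_j(w)$ are independent uniform signs. Then
\[
\tau_n=\sum_{j\in J}w_j\{\pi\omega_j(1)+(1-\pi)\omega_j(0)\},\qquad w_j=\frac1n\sum_{i\notin J}P(j(i)=j),
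\]
and $\sum_jw_j\ge c$. The data carry no information about $\omega_j(1-W_j)$. Hence the posterior variance is at least $\min(\pi,1-\pi)^2\sum_jw_j^2\gtrsim1/|J|$.
\end{proof}

\section*{Lemmas}

Lemma~\ref{lem:growth} uses only \eqref{eq:rates}. Lemmas~\ref{lem:remote}--\ref{lem:qv} are under Assumption~\ref{as:rates}. Sets $I$ have one or two elements.

\begin{lemma}[Growth]\label{lem:growth}
For $y>0$,
\[
P\big(|L_I(r)|>yD/D_r\text{ for some }r\big)\le\exp\{2-y/(2C_0)\}.
\]
In particular, $\|\,|L_I(r)|\,\|\lesssim D/D_r$.
\end{lemma}

\begin{proof}
Let $\Psi_r=\sum_{v\in L_I(r)}\psi_v$ and $\theta_r=1/(2D/D_r-1)\le1$. For $\theta\in[0,1]$, convexity gives $\exp(\theta\psi_b)-1\le\psi_b(\theta+\theta^2)$. By \eqref{eq:rates},
\[
E[\exp(\theta\Psi_{r-1})\mid\text{rounds after }r]\le\exp\big[\{\theta+d_r(\theta+\theta^2)\}\Psi_r\big].
\]
Since $1/\theta_{r-1}=(1+d_r)/\theta_r+d_r$ and $\theta_{r-1}\le\theta_r$, we have $\theta_{r-1}(1+d_r+d_r\theta_{r-1})\le\theta_r$. Thus $\exp(\theta_r\Psi_r)$ is a supermartingale as $r$ decreases, with initial value at most $\exp(2)$. Apply the maximal inequality, using $|L_I(r)|\le C_0\Psi_r$ and $\theta_r\ge D_r/(2D)$.
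\end{proof}

\begin{lemma}[Remote coordinates]\label{lem:remote}
If $\phi$ is $I$-local, then for every order of the coordinates within rounds and every $0\le s\le R$,
\[
\sum_{e:\ e\cap I=\emptyset,\ r(e)\ge s}\|\Delta_e\phi\|^2\lesssim\frac{\kappa}{D_s}\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\ell\lesssim\log n$ be the least integer with $2^\ell>R$. For $0\le k\le\ell$, partition $\{0,\dots,R\}$ into dyadic blocks of length $2^k$, the last possibly shorter. Let $u_k=u_k(e)$ be the last round of the block containing $r(e)$. Then $u_0=r(e)$ and $u_\ell=R$.

For $k<\ell$, let $J_{ek}$ be the event that $e$ meets $L_I(u_k)$ but not $L_I(u_{k+1})$. It is determined by the rounds after $u_k$. A given unit belongs to $L_I(r-1)\setminus L_I(r)$ with probability at most
\[
\frac{C_0d_r}{N}E|L_I(r)|\lesssim\frac{\rho d_r}{D_r}=\rho\Big(\frac1{D_{r-1}}-\frac1{D_r}\Big).
\]
Therefore
\begin{equation}\label{eq:J}
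P(J_{ek})\lesssim\rho\,(1/D_{u_k}-1/D_{u_{k+1}}).
\end{equation}

Let $\phi^e$ be $\phi$ minus its average over coordinate $e$, so that $\Delta_e\phi=E[\phi^e\mid\F_e]$. By locality, $\phi^e=0$ unless $e$ meets $L_I(r(e))$. If $e\cap I=\emptyset$, it follows that $\phi^e=\sum_k1_{J_{ek}}\phi^e$. For $u\ge r(e)$, put $\Delta_e^u\phi=E[\phi^e\mid\F_e,\text{rounds after }u]$. Then
\[
\Delta_e\phi=\sum_kE[1_{J_{ek}}\Delta_e^{u_k}\phi\mid\F_e].
\]
Each $J_{ek}$ is independent of $\F_e$, so the Cauchy--Schwarz inequality gives
\[
\|\Delta_e\phi\|^2\le\ell\sum_kP(J_{ek})\|\Delta_e^{u_k}\phi\|^2 .
\]

For fixed $u$, the variables $\Delta_e^u\phi$ are martingale increments of $\phi$, in the filtration that first reveals the rounds after $u$. Their squared norms sum to at most $\|\phi\|^2$. For fixed $k$, the intervals $(u_k,u_{k+1}]$ of distinct blocks are disjoint, and they lie in $(s,R]$ when $r(e)\ge s$. Summing \eqref{eq:J} over blocks gives at most $C\rho/D_s$. Summing over $k$ gives the bound $C\ell^2\rho\|\phi\|^2/D_s$.
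\end{proof}

\begin{lemma}[Prediction from a unit's own history]\label{lem:own}
If $\phi$ is $I$-local, then for every $s$,
\[
\|E[\phi\mid\G_s]-E[\phi\mid H_{I,s}]\|^2\lesssim\kappa\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
Condition on a value of $H_{I,s}$. This event prescribes the values of a fixed set $\mathcal X$ of coordinates, and leaves the others independent with their original laws. In the conditional model, the left side is the sum of $\|\Delta_e\phi\|^2$ over $e\notin\mathcal X$ with $r(e)\le s$. All these coordinates are disjoint from $I$.

Let $L^\circ(r)$ be the backward sets of the stopped process, which are now fixed. Let $L'(r)$ be the backward sets of the full process with the contacts in $\mathcal X$ deleted. A present contact of round $r$ in $\mathcal X$ has both ends in $L^\circ(r-1)$. A coordinate of round $r\le s$ outside $\mathcal X$ misses $L^\circ(r)$. Downward induction therefore gives $L_I(r)\subset L'(r)\cup L^\circ(r)$ for $r\le s$.

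It follows that, for the coordinates in our sum, $\phi^e=0$ unless $e$ meets $L'(r(e))$. The sets $L'$ come from a process with smaller contact probabilities. So the proof of Lemma~\ref{lem:remote} applies with $L'$ in place of $L_I$. Finally, average over $H_{I,s}$.
\end{proof}

\begin{lemma}[Averages]\label{lem:lln}
Let $\phi_I$ be a function of $H_{I,s}$, let $w_I\ge0$, and put $w^*=\max_i\sum_{I\ni i}w_I$. Then
\[
\Var\sum_Iw_I\phi_I\lesssim\frac{nD_s\log^2n}{N}\,w^*\sum_Iw_I\|\phi_I\|^2 .
\]
In particular, $\Var\sum_i\phi_i\lesssim n\kappa\sum_i\|\phi_i\|^2$ for $i$-local $\phi_i$.
\end{lemma}

\begin{proof}
The variance is $\sum_e\|\sum_Iw_I\Delta_e\phi_I\|^2$. Split the inner sum according to whether $I$ meets $e$, and apply the Cauchy--Schwarz inequality to each part.

The sets that meet $e$ have total weight at most $2w^*$, so they contribute at most $Cw^*\sum_Iw_I\|\phi_I\|^2$. The other sets have total weight at most $nw^*$. For them, apply Lemma~\ref{lem:remote} to the process stopped at $s$, in which $\kappa$ becomes $D_s\log^2n/N$. Since $N\le n$, this second bound dominates the first.
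\end{proof}

\begin{lemma}[Large sets are rarely covered]\label{lem:cover}
There are $K\asymp\log^2n$ and events $\mathcal E_s$, determined by the contacts $\xi_{\le s}$ of the first $s$ rounds, with the following properties. First, $P(\bigcup_s\mathcal E_s^c)\le n^{-4}$. Second, on $\mathcal E_s$,
\[
P(S\subset A_i\mid\xi_{\le s})\le2n^{-2}\qquad\text{for all $i$ and all $S$ with }|S|>KD_s .
\]
\end{lemma}

\begin{proof}
Let $A_v(s)$ be the set of ancestors of $v$ in the process stopped at $s$, so that $A_i=\bigcup_{v\in L_i(s)}A_v(s)$. Put $\Lambda=C\log n$ with $C$ large, $k=\lceil2\log n\rceil$ and $K=k\Lambda$.

Let $\mathcal E_s$ be the event that each $A_v(s)$ has at most $\Lambda D_s$ elements, and that each unit lies in at most $\Lambda D_s$ of these sets. The second count is the size of an ancestor set when the first $s$ rounds are reversed. Lemma~\ref{lem:growth} and a union bound give the first property.

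Fix $\xi_{\le s}$ in $\mathcal E_s$, and suppose $S\subset A_i$. Start from $v_0=i$. For $j=1,\dots,k$, take the smallest element of $S$ outside $A_{v_0}(s)\cup\dots\cup A_{v_{j-1}}(s)$, and choose $v_j\in L_i(s)$ whose set $A_{v_j}(s)$ contains it. This is possible because $|S|>k\Lambda D_s$. The $v_j$ are distinct, and at most $(\Lambda D_s)^k$ sequences can arise in this way.

The set $L_i(s)$ is independent of $\xi_{\le s}$. Let $\mathcal B$ be the event that $|L_i(r)|\le\Lambda D/D_r$ for all $r\ge s$. Then $P(\mathcal B^c)\le n^{-2}$. As long as this size bound holds, the units outside $L_i(r)$ join in round $r$ conditionally independently, each with probability at most $C_0\Lambda\rho(1/D_{r-1}-1/D_r)$. Summing over the rounds at which $v_1,\dots,v_k$ join gives
\[
P\big(\mathcal B,\ v_1,\dots,v_k\in L_i(s)\big)\le(C_0\Lambda\rho/D_s)^k .
\]
The required probability is thus at most $n^{-2}+(C_0\Lambda^2\rho)^k\le2n^{-2}$, since $\Lambda^2\rho\to0$.
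\end{proof}

In the next two lemmas, $\epsilon_i$ and $T$ are as in Proposition~\ref{prop}. Put $F_i=\chi_i\epsilon_i$ and
\[
G_{ir}=E[F_i\mid\G_{r-1},\text{row }(i,r)]-E[F_i\mid\G_{r-1}],\qquad T^*=\sum_i\chi_iE\epsilon_i+\sum_r\sum_iG_{ir}.
\]
We also use the following observation. Suppose each $X_i$ is determined by $\G_{r-1}$ and row $(i,r)$, and $E[X_i\mid\G_{r-1}]=0$. A contact $e=\{a,b\}$ lies in only two rows, so
\begin{equation}\label{eq:read2}
\Big\|\sum_iX_i\Big\|^2=\sum_{e:\,r(e)=r}\|\Delta_eX_a+\Delta_eX_b\|^2\le2\sum_i\|X_i\|^2 .
\end{equation}

\begin{lemma}[Reduction to direct contacts]\label{lem:reduce}
We have
\[
\|T^*\|^2\le\sum_i\{(E\epsilon_i)^2+2\Var\epsilon_i\},\qquad \|T-T^*\|^2\lesssim\rho\log^4n\sum_i\|\epsilon_i\|_4^2 .
\]
\end{lemma}

\begin{proof}
\step{Step 1 (the main term).} For unit $i$, use an order that puts row $(i,r)$ first within each round $r$. Then $G_{ir}$ is the sum of $\Delta_eF_i$ over that row.

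Expand $F_i=\sum_Sf_{iS}(\xi)\chi_S$ in the orthonormal products $\chi_S=\prod_{j\in S}\chi_j$. The coefficient $f_{iS}$ is $i$-local. It vanishes unless $i\in S\subset A_i$, and $Ef_{i\{i\}}=E\epsilon_i$. By orthogonality,
\[
\sum_r\|G_{ir}\|^2\le\|F_i\|^2-(E\epsilon_i)^2=\Var\epsilon_i .
\]
The first claim follows from \eqref{eq:read2} and the orthogonality of different rounds.

\step{Step 2 (the remainder).} We have $T-T^*=\sum_S\chi_S\sum_{i\in S}h_{iS}$, where
\[
h_{iS}=1\{|S|\ge2\}Ef_{iS}+\sum_{e:\ r(e)\ge1,\ i\notin e}\Delta_ef_{iS}.
\]
Hence $\|T-T^*\|^2\le\sum_i\sum_{S\ni i}|S|\,\|h_{iS}\|^2$. Let $K$ be as in Lemma~\ref{lem:cover}.

Suppose $|S|\le K$. If $|S|\ge2$, then $(Ef_{iS})^2\le P(S\subset A_i)\|f_{iS}\|^2\lesssim\rho\|f_{iS}\|^2$, by the bound that precedes \eqref{eq:J}. Lemma~\ref{lem:remote} controls the other terms. Thus $|S|\,\|h_{iS}\|^2\lesssim K\kappa\|f_{iS}\|^2$.

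Suppose $|S|>K$, and let $s$ be the last round with $KD_s<|S|$. If $s<R$, then $|S|\le KD_{s+1}$. By Lemma~\ref{lem:remote}, the rounds after $s$ contribute at most $CK\kappa\|f_{iS}\|^2$ to $|S|\,\|h_{iS}\|^2$. The mean and the rounds up to $s$ contribute at most $n\|E[f_{iS}\mid\xi_{\le s}]\|^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:cover}, this is at most
\[
nE\big[P(S\subset A_i\mid\xi_{\le s})f_{iS}^2\big]\le nE\big[(2n^{-2}+1_{\mathcal E^c})f_{iS}^2\big],\qquad \mathcal E=\bigcap_s\mathcal E_s .
\]

Now sum over $S$, using $\sum_Sf_{iS}^2=E[F_i^2\mid\xi]$ and $E[1_{\mathcal E^c}F_i^2]\le n^{-2}\|F_i\|_4^2$. Unit $i$ contributes at most $C(K\kappa+1/n)\|F_i\|_4^2\lesssim\rho\log^4n\,\|\epsilon_i\|_4^2$.
\end{proof}

Now fix one order for all units. For a contact $e=\{a,b\}$ of round $r$, write $\Delta_eG_{ar}=(\xi_e-p_e)\gamma_{rab}$. The predictable variation of $T^*$ is $\sum_i(E\epsilon_i)^2+\sum_r\Q_r$, where
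\[
\Q_r=\sum_{e:\,r(e)=r}q_e(\gamma_{rab}+\gamma_{rba})^2 .
\]

\begin{lemma}[Predictable variation]\label{lem:qv}
If the $\epsilon_i$ are uniformly bounded, then $\|\sum_r(\Q_r-E\Q_r)\|_1=o(n)$.
\end{lemma}

\begin{proof}
Call $X$ \emph{concentrated} if $\|X-EX\|_1=o(n)$. This property is preserved by adding a term of $L^1$ norm $o(n)$.

\step{Step 1 (within a round).} Fix $r$ and condition on $\G_{r-1}$. Put $u_{ab}=q_e^{1/2}\gamma_{rab}$. The vector $u_a=(u_{ab})_b$ is a function of row $(a,r)$, and
\[
\Q_r=\sum_a|u_a|^2+\sum_{a\ne b}u_{ab}u_{ba}.
\]
The quantity $|u_a|^2$ is the predictable variation of a bounded martingale. At every stage, the conditional mean of its remaining part is therefore at most $C$. Expanding a power into ordered sums gives $E|u_a|^{2k}\le k!C^k$. Hence $P(|u_a|^2>K_1)\le n^{-C_0-4}$ for some $K_1\lesssim\log n$.

Replace $u_a$ by zero on this event, and call the resulting variation $\Q_r'$. Both variations are $O(n^2)$, so $\sum_r\|\Q_r-\Q_r'\|_1=o(1)$. For the truncated vectors put $y_a=\sum_bu_{ba}^2$, so that $\sum_ay_a\le nK_1$. Flipping $e=\{a,c\}$ changes only $u_a$ and $u_c$. By the Cauchy--Schwarz inequality,
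\[
(\nabla_e\Q_r')^2\lesssim K_1^2+K_1(y_a+y_c).
\]
The Efron--Stein inequality $\Var\phi\le\sum_eq_e\|\nabla_e\phi\|^2$ now gives $\Var(\Q_r'\mid\G_{r-1})\lesssim nd_rK_1^2$. The variables $\Q_r'-E[\Q_r'\mid\G_{r-1}]$ are orthogonal, and $nK_1^2\sum_rd_r\le nK_1^2D=o(n^2)$. It thus suffices to prove that $\sum_rE[\Q_r\mid\G_{r-1}]$ is concentrated.

Rows $(a,r)$ and $(b,r)$ share only the coordinate $e=\{a,b\}$. With $\mu_{rab}=E[\nabla_eF_a\mid\G_{r-1}]$, it follows that
\begin{equation}\label{eq:condvar}
E[\Q_r\mid\G_{r-1}]=E\Big[\Big(\sum_aG_{ar}\Big)^2\Bigm|\G_{r-1}\Big]=\sum_aE[G_{ar}^2\mid\G_{r-1}]+2\sum_{e:\,r(e)=r}q_e\mu_{rab}\mu_{rba}.
\end{equation}
We treat the two terms in turn, after summing over $r$. Recall that $\sum_{a,r}\|G_{ar}\|^2\lesssim n$.

\step{Step 2 (the diagonal term).} By \eqref{eq:read2}, the sum $\sum_{a,r}(G_{ar}^2-E[G_{ar}^2\mid\G_{r-1}])$ has second moment $O(n)$. So we may consider $\sum_{a,r}G_{ar}^2$ instead.

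Let $\phi_{ar}$ be $F_a$ minus its value when row $(a,r)$ is set to zero. This variable is bounded and $a$-local, and it vanishes when the row is empty. Hence $E[\phi_{ar}^2\mid\G_{r-1}]\lesssim\delta_r$. Replacing $F_a$ by $\phi_{ar}$ does not change $G_{ar}$. Define
\[
\bar G_{ar}=E[\phi_{ar}\mid H_{a,r}]-E[\phi_{ar}\mid H_{a,r-1}].
\]
The $\sigma$-field generated by $\G_{r-1}$ and row $(a,r)$ lies between $\sigma(H_{a,r})$ and $\G_r$. Lemma~\ref{lem:own}, with $s=r$ and $s=r-1$, gives $\|G_{ar}-\bar G_{ar}\|^2\lesssim\kappa\delta_r$. Consequently,
\[
\Big\|\sum_{a,r}(G_{ar}^2-\bar G_{ar}^2)\Big\|_1\lesssim n\sqrt{\kappa\log n}=o(n).
\]
The variable $X_a=\sum_r\bar G_{ar}^2$ is $a$-local. The $\bar G_{ar}$ are bounded and satisfy $E[\bar G_{ar}^2\mid H_{a,r-1}]\lesssim\delta_r$, so $\|X_a\|^2\lesssim\log^2n$. Lemma~\ref{lem:lln} gives $\Var\sum_aX_a\lesssim n^2\kappa\log^2n=o(n^2)$.

\step{Step 3 (localizing the cross term).} Put $\bar\mu_{rab}=E[\mu_{rab}\mid H_{\{a,b\},r-1}]$. We claim that, for each $a$ and $r$,
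\begin{equation}\label{eq:thin}
\sum_bq_e\|\mu_{rab}-\bar\mu_{rab}\|^2\lesssim\kappa\delta_r .
\end{equation}
Expand $F_a=\sum_Uc_U\prod_{e\in U}(\xi_e-p_e)$ over subsets $U$ of row $(a,r)$. The $c_U$ depend only on the other coordinates.

Consider a second process in which this row consists of variables $\xi_e'\sim\mathrm{Bernoulli}(2p_e)$. It satisfies Assumption~\ref{as:rates} with $d_r$ doubled. Keep each contact of the new row independently with probability $1/2$, evaluate $F_a$, and average over these choices. The result is
\[
F'=\sum_U2^{-|U|}c_U\prod_{e\in U}(\xi_e'-2p_e),
\]
which is $a$-local in the second process. For $e=\{a,b\}$ in the row, $2\nabla_eF'$ is $\{a,b\}$-local, and its conditional mean given $\G_{r-1}$ is $\mu_{rab}$. Lemma~\ref{lem:own} yields $\|\mu_{rab}-\bar\mu_{rab}\|^2\lesssim\kappa\|2\nabla_eF'\|^2$. Finally,
\[
\sum_bq_e\|2\nabla_eF'\|^2\le\sum_{U\ne\emptyset}|U|2^{1-|U|}\|c_U\|^2\prod_{e\in U}q_e\le\|\phi_{ar}\|^2\lesssim\delta_r .
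\]
The middle inequality uses $|U|2^{1-|U|}\le1$ and the fact that $\phi_{ar}$ has the same coefficients $c_U$ as $F_a$ for $U\ne\emptyset$. This proves \eqref{eq:thin}.

We also have $\sum_bq_e\|\mu_{rab}\|^2\le\|G_{ar}\|^2\lesssim\delta_r$. Replacing $\mu$ by $\bar\mu$ in \eqref{eq:condvar}, in all rounds, therefore costs $O(n\sqrt{\kappa\log n})=o(n)$ in $L^1$.

\step{Step 4 (concentration of the cross term).} Let $\Gamma_r=\sum_{e:\,r(e)=r}q_e\bar\mu_{rab}\bar\mu_{rba}$. The $\bar\mu_{rab}$ are bounded, so $\sum_eq_e\|\bar\mu_{rab}\bar\mu_{rba}\|^2\lesssim n\delta_r$. Apply Lemma~\ref{lem:lln} with $s=r-1$ and weights $q_e$, for which $w^*\lesssim d_r$. Since $d_rD_{r-1}=D_r-D_{r-1}$,
\[
\Var\Gamma_r\lesssim\frac{n^2\log^2n}{N}(D_r-D_{r-1})\,\delta_r .
\]
By the Cauchy--Schwarz inequality, $\sum_r(\Var\Gamma_r)^{1/2}\lesssim n\sqrt{\kappa\log n}=o(n)$. Both terms of \eqref{eq:condvar} are thus concentrated.
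\end{proof}

\begin{lemma}[Growth from below]\label{lem:lower}
Under uniform mixing, there is $\gamma>0$ such that $P\{|A_i|\ge\gamma\min(D,n)\}\ge\gamma$ for all $i$ and large $n$. If $D/n\to\infty$, then for every fixed $k$,
\[
\liminf_{n\to\infty}\ \min_{i,\ |S|=k}P(S\subset A_i)\ge\gamma .
\]
\end{lemma}

\begin{proof}
Write $L_u=L_i(R-u)$ and $\Psi_u=\sum_{v\in L_u}\psi_v$, and recall that $D_u=(1+d)^u$. Given $L_u$, a unit $v\notin L_u$ joins at the next step with probability at least $1-\exp(-y_v)\ge y_v-y_v^2$, where $y_v=\sum_{a\in L_u}p_{av}\lesssim d|L_u|/n$. Since $\sum_v\psi_vy_v=d\Psi_u$, we obtain
\[
E\Psi_{u+1}\ge(1+d)E\Psi_u-Cd(1+d)E\Psi_u^2/n .
\]
Lemma~\ref{lem:growth} gives $E\Psi_u^2\lesssim D_u^2$. Dividing by $D_{u+1}$ and summing yields $E\Psi_u\ge D_u(\psi_i-CD_u/n)$. By the Paley--Zygmund inequality, there is a constant $c_1>0$ such that
\begin{equation}\label{eq:pz}
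P(|L_u|\ge cD_u)\ge c\qquad\text{whenever }D_u\le c_1n .
\end{equation}
This proves the first claim if $D\le c_1n$.

Otherwise, let $u<R$ be the last step with $D_u\le c_1n$. On the event in \eqref{eq:pz}, the conditional mean of $|L_{u+1}|$ is at least a constant times $\min\{n,(1+d)|L_u|\}$, which is of order $n$. As $|L_{u+1}|\le n$, we get $P(|L_{u+1}|\ge c'n)\ge c'$. This completes the first claim.

For the second claim, note that $D/n\le(D_u/n)(1+d)\exp\{d(R-u-1)\}$. So the larger of $dD_u/n$ and $d(R-u-1)$ tends to infinity. If it is the former, then on the event in \eqref{eq:pz}, each member of $S$ lies in $L_{u+1}$ with conditional probability tending to one. If it is the latter, then on the event $|L_{u+1}|\ge c'n$, each member of $S\setminus L_{u+1}$ meets $L_{u+1}$ in one of the remaining steps with conditional probability tending to one. A union bound over the $k$ members of $S$ finishes the proof.
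\end{proof}

\end{document}
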